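\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\calclayout

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\NN{\mathcal N}
\def\M{\mathcal M}
\def\Kos{\mathcal K}
\def\Cinf{\mathcal C^\infty}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\Sym{\operatorname{Sym}}
\def\rk{\operatorname{rk}}
\def\codim{\operatorname{codim}}
\def\inv{^{-1}}
\def\lie#1{{\mathfrak #1}}
\def\lieg{\lie g}
\def\liek{\lie k}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A numerical criterion for moment maps]{A numerical criterion for the Koszul complex of a moment map}
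\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moment map, Koszul complex, modality, symplectic singularities}
\subjclass[2020]{Primary 53D20, 20G20; Secondary 13D02, 14B05, 14L30}

\begin{document}
\begin{abstract}
Consider a Hamiltonian action of a compact Lie group $K$ with moment map $\rho$, and let $Z=\rho\inv(0)$. Herbig and Schwarz proved that the Koszul complex of $\rho$ resolves $\Cinf(Z)$ exactly when all symplectic slice representations along $Z$ are $1$-large. We determine, for every action, all the degrees in which this complex has homology. They are read off from the fixed point sets of the subtori of $K$. We also replace $1$-largeness by an explicit criterion: apart from inequalities for subtori and the existence of regular points, the only obstruction to a resolution is the action of $\SU_2$ on $\C^2\oplus\C^2$. Finally, we show that the complex symplectic quotient of every $1$-large module has symplectic singularities. This proves a conjecture of Herbig, Schwarz and Seaton whenever the Koszul complex is a resolution.
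\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $K$ act on a symplectic manifold $M$ with equivariant moment map $\rho\colon M\to\liek^*$, and put $Z=\rho\inv(0)$. Homological constructions of the symplectic quotient $Z/K$, and of star products on it \cite{BHP07}, start from the Koszul complex $\Kos(\rho,\Cinf(M))$ of the components of $\rho$. They need this complex to resolve $\Cinf(Z)$, the algebra of restrictions to $Z$ of smooth functions on $M$. One would like to be able to tell, for a given action, whether it does.

Herbig and Schwarz \cite[Theorem 7.1]{HS13} showed that it does if and only if the complexified symplectic slice representations at the points of $Z$ are all $1$-large. To test a module for $1$-largeness one has to bound, for each $j$, the dimension of the set of vectors with a $j$-dimensional isotropy group. These isotropy groups need not be reductive, and then they are not visible in $M$. The test has been carried out for a number of families; see \cite{Sch95} and \cite[\S3]{HS13}. Criteria in the form of numerical inequalities are known for tori \cite{HIP09} and, by the work of Crawley-Boevey \cite{CB01}, for quivers.

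We obtain such a criterion for all $K$. For $z\in Z$ and a torus $S\subset K_z$, possibly trivial, let
\begin{equation}\label{eq:deltaM}
\delta(S,z)=\tfrac12\codim_z M^S-\dim K/Z_K(S)-\dim S .
\end{equation}
We show in Theorem \ref{thm:main} that the Koszul homology is nonzero precisely in the degrees $0,1,\dots,d$, where $d=-\min\delta(S,z)$. We show further that the complex resolves $\Cinf(Z)$ if and only if three conditions hold. First, every component of $Z$ contains a point with finite isotropy group. Second, $\delta(S,z)>0$ whenever $S$ is nontrivial. Third, there is no homomorphism $\SU_2\to K_z$, $z\in Z$, for which
\begin{equation}\label{eq:excM}
T_zM\oplus2\,\lie{su}_2\simeq2\,\liek\oplus2\,\C^2\quad\text{as real modules, up to trivial summands.}
\end{equation}
The model for \eqref{eq:excM} is the action of $\SU_2$ on $2\C^2$, an example of Arms, Gotay and Jennings \cite[Example 7.13]{AGJ90} which is reworked in \cite[\S5]{HS13}. For a unitary representation the last two conditions are a finite computation with weights.

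The same proof controls the singularities of the quotient. Herbig, Schwarz and Seaton \cite[Conjecture 1.2]{HSS20} conjectured that the complexification of a linear symplectic quotient has symplectic singularities and is graded Gorenstein. This is known when the identity component of the group is a torus, for $\SU_2$, and for $2$-large modules; see \cite{HSS20} and the recent paper of Fu and Liu \cite{FL26}. Further cases come from showing that the complex zero fiber has rational singularities \cite{HSS24}. We prove the conjecture for all $1$-large modules, although their zero fibers need not even be normal. We do not treat it for modules which are not $1$-large. Nor do we decide when the components of $\rho$ generate the ideal of $Z$ in the presence of higher homology, a question which includes the reducedness of the commuting scheme.

The paper is arranged as follows. In \S\ref{sec:linear} we compute the dimension of the zero fiber of the complex moment map of any module. In \S\ref{sec:rankone} we study modules of semisimple groups with a one-dimensional quotient. This is where the exceptional $\SU_2$ comes from, and it is the one place where we use a classification, that of Sato and Kimura \cite{SK77}. In \S\ref{sec:modular} we characterize the $1$-modular modules and establish symplectic singularities. We pass to smooth functions in \S\ref{sec:unitary}, give examples in \S\ref{sec:examples}, and prove the main theorem in \S\ref{sec:manifolds}.

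\section{Linear actions and their subtori}\label{sec:linear}

Let $G$ be a complex reductive group, not necessarily connected, and let $V$ be a $G$-module. Put $c=\dim V-\dim G$. The module $W=V\oplus V^*$ has its standard symplectic form $\omega$ and the moment map $\mu(v,\xi)(A)=\xi(Av)$, $A\in\lieg$. Let $Y=Y_V$ be the scheme $\mu\inv(0)$, and let $\pi\colon Y\to X=X_V=\quot YG$ be the quotient map. Every irreducible component of $Y$ has dimension at least $\dim V+c$. For $x\in W$ we have $\ker d\mu_x=(\lieg x)^\perp$.

We use the terminology of \cite{Sch95,HS13}. Let $V_{(j)}$ be the set of $v$ with $\dim G_v=j$. Then $V$ is \emph{$m$-modular} if $\dim V_{(j)}+j\le\dim V-m$ for all $j\ge1$. It has \emph{FPIG} if it contains a closed orbit with finite isotropy group. It is \emph{$1$-large} if it is $1$-modular and has FPIG. The part of $Y$ lying over $V_{(j)}$ is a vector bundle of dimension $\dim V_{(j)}+j+c$. This gives the familiar facts (cf.\ \cite{Pan94,Sch95}) that $V$ is $0$-modular if and only if $\dim Y=\dim V+c$, and that it is $1$-modular if and only if, in addition, $Y$ is irreducible.

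For a subtorus $S\subset G$ and a nilpotent element $e\in\lieg$ set
\[
\delta(S)=\dim V/V^S-\dim\lieg/\lieg^S-\dim S,\qquad \epsilon(e)=\rk(e|_V)-\rk(e|_\lieg).
\]
Let $R_j$ be the irreducible $\SL_2$-module of dimension $j+1$. We write $\equiv$ for equality of virtual $\SL_2$-modules up to trivial summands. A homomorphism $\SL_2\to G$ is called \emph{exceptional} if
\[
V-\lieg\equiv2R_1-R_2 .
\]
We shall be concerned with the following two conditions.
\begin{enumerate}
\item[(T)] $\delta(S)\ge1$ for every nontrivial subtorus $S\subset G$.
\item[(E)] No homomorphism $\SL_2\to G$ is exceptional.
\end{enumerate}

Let $I=\{(A,v)\in\lieg\times V\mid Av=0\}$, and let $I'\subset I$ be the subset where $A\ne0$.

\begin{lemma}\label{lem:incidence}
Suppose that $\dim G>0$.
\begin{enumerate}
\item We have $\dim Y=\dim I+c$, and $V$ is $m$-modular if and only if $\dim I'\le\dim V-m$.
\item The pairs in $I'$ with $A$ semisimple form a set of dimension $\dim V-\min_{S\ne1}\delta(S)$.
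\item For $e\neq0$ nilpotent, the pairs in $I'$ with $A\in Ge$ form a set of dimension $\dim V-\epsilon(e)$.
\item If $V$ is $1$-modular, then {\rm(T)} and {\rm(E)} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $V_{(j)}$ the set $I$ is a vector bundle of rank $j$, which gives (1). For a subtorus $S\ne1$ let $\lie s^\circ$ be the dense open set of nonzero $A\in\lie s$ with $V^A=V^S$ and $\lieg^A=\lieg^S$. An adjoint orbit meets $\lie s$ in a finite set, so $\dim G\lie s^\circ=\dim\lieg/\lieg^S+\dim S$. The part of $I'$ over $G\lie s^\circ$ therefore has dimension $\dim V-\delta(S)$. Finitely many sets $G\lie s^\circ$ cover the nonzero semisimple elements, as one sees by sorting the elements of a Cartan subalgebra according to the weights and roots which vanish on them. This proves (2). The set in (3) has dimension $\dim Ge+\dim V^e$, as claimed. An exceptional homomorphism provides a nilpotent $e\ne0$ with $\epsilon(e)=2-2=0$, so (4) follows from (1)--(3).
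\end{proof}

Let $\NN$ be the null cone of $W$. The following estimate is not new. An isotropy argument of this kind is in \cite{TZ}, and for quivers the resulting bound on the fibers of $\pi$ is \cite[Corollary 6.4]{CB03}.

\begin{lemma}\label{lem:isotropic}
$\dim(Y\cap\NN)\le\dim V$.
\end{lemma}

\begin{proof}
For a one-parameter subgroup $\lambda$, the sum $W_\lambda^+$ of the positive weight spaces of $W$ is isotropic. By the Hilbert--Mumford criterion, $Y\cap\NN$ is a finite union of sets $G\Lambda$, where $\Lambda$ is an irreducible component of some $Y\cap W^+_\lambda$. Let $x$ be a smooth point of $\Lambda$. The space $T_x\Lambda$ is isotropic, and both $T_x\Lambda$ and $\lieg x$ lie in $\ker d\mu_x=(\lieg x)^\perp$. Hence $\lieg x+T_x\Lambda$ is isotropic. So the map $G\times\Lambda\to W$ has generic rank at most $\dim V$.
\end{proof}

We need the algebraic symplectic slice theorem; see \cite[\S6]{BLLT} and \cite[Lemma 3.10 and Theorem 3.15]{HSS20}. Let $Gx\subset Y$ be a closed orbit and let $H=G_x$. The symplectic $H$-module $(\lieg x)^\perp/\lieg x$ has the form $U\oplus U^*$ for an $H$-module $U$, and
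\begin{equation}\label{eq:slice}
V\oplus V^*\simeq U\oplus U^*\oplus2\,(\lieg/\lie h)\quad\text{as $H$-modules.}
\end{equation}
With their reduced structures, $Y$ near $Gx$ and $G\times^HY_U$ near $G\times^H\{0\}$ are linked by \'etale $G$-maps which are pulled back from \'etale maps of the quotients. In particular, $X$ at $\pi(x)$ is \'etale locally isomorphic to $X_U$ at its vertex, and $\pi\inv(\pi(x))\simeq G\times^H(Y_U\cap\NN_U)$, where $\NN_U$ is the null cone of $U\oplus U^*$. The closed orbits with isotropy group conjugate to $H$ form a smooth locally closed stratum $X_{(H)}\subset X$, and there are finitely many strata.

By \eqref{eq:slice}, a subtorus of $H$ has the same $\delta$ for $(U,H)$ as for $(V,G)$. Likewise $\SL_2\to H$ is exceptional for one if and only if it is for the other. So \emph{slices inherit {\rm(T)} and {\rm(E)}}.

\begin{proposition}\label{prop:strata}
Let $H$ and $U$ be as above and let $S$ be a maximal torus of $H$. Then
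\[
\dim X_{(H)}=2\dim U^H,\qquad\dim\pi\inv(X_{(H)})\le\dim V+\dim U^H,\qquad\dim U^H\le c-\delta(S).
\]
\end{proposition}

\begin{proof}
The stratum is modeled on $(U\oplus U^*)^H$, which gives the first formula. Lemma \ref{lem:isotropic}, applied to an $H$-stable complement of $U^H$ in $U$, shows that the fibers of $\pi$ over $X_{(H)}$ have dimension at most $\dim G/H+\dim U-\dim U^H=\dim V-\dim U^H$. This gives the second. Since $\lie h^S=\lie s$, \eqref{eq:slice} yields $\dim U^S=\dim V^S-\dim\lieg^S+\dim S=c-\delta(S)$, and $U^H\subset U^S$.
\end{proof}

\begin{theorem}\label{thm:dimension}
For every $G$-module $V$,
\[
\dim Y=2\dim V-\dim G-\min_S\delta(S),
\]
where $S$ runs over all subtori of $G$, including the trivial one. In particular, $V$ is $0$-modular if and only if $\delta(S)\ge0$ for all $S$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:strata} gives the inequality $\le$, and Lemma \ref{lem:incidence}(1),(2) give $\ge$.
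\end{proof}

For quivers the last assertion is the flatness criterion of \cite[Theorem 1.1]{CB01}. The minimum in the theorem is attained among finitely many tori: the identity components of the intersections of kernels of weights and roots on a fixed maximal torus.

Let $X^s\subset X$ be the union of the strata with finite isotropy group, and let $Y^s=\pi\inv(X^s)$. These sets are open, the fibers of $Y^s\to X^s$ are single orbits, and $Y^s$ is smooth.

\begin{corollary}\label{cor:T}
Suppose that {\rm(T)} holds. Then $Y$ is a reduced complete intersection of dimension $\dim V+c$ in which $Y^s$ is dense. The variety $X$ has pure dimension $2c$, the subset $X^s$ is normal, and $\dim(X\setminus X^s)\le2c-2$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:strata}, $\dim(Y\setminus Y^s)<\dim V+c$ and $\dim(X\setminus X^s)\le2c-2$. So every component of $Y$ meets $Y^s$, where $d\mu$ is surjective. Thus $Y$ is a generically smooth complete intersection, hence reduced. The rest is clear.
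\end{proof}

\section{Modules with a one-dimensional quotient}\label{sec:rankone}

Throughout this section $G\ne1$ is connected and semisimple, $\dim V=\dim G+1$, and (T) and (E) hold. Our goal is the following.

\begin{proposition}\label{prop:rankone}
The module $V$ is $1$-modular and $X$ is normal.
\end{proposition}

By Corollary \ref{cor:T}, the set $X\setminus X^s$ is finite. It is also stable under scalars. Hence
\begin{equation}\label{eq:star}
\text{every nonzero closed orbit in $Y$ has finite isotropy group.}
\end{equation}
The module $V$ is $0$-modular, so its generic orbits are hypersurfaces. As $G$ has no nontrivial characters, $\OO(V)^G$ is a normal graded domain of dimension one. So $\OO(V)^G=\C[f]$ with $f$ homogeneous, say of degree $n$. The factors of $f$ are invariant, so $f$ is irreducible. Since $V\subset Y$, \eqref{eq:star} shows that each fiber $f\inv(t)$, $t\ne0$, is a single orbit. Let $\Sigma=f\inv(0)$.

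Choose a basis $A_1,\dots,A_k$ of $\lieg$ and set
\[
\beta_v=\det(A_1v,\dots,A_kv,\,\cdot\,)\in V^*,\qquad D(v)=\beta_v(v).
\]
For $v\notin\Sigma$, both $\beta_v$ and $df_v$ have kernel $\lieg v$, and $df_v(v)=nf(v)\neq0$. So $D$ is a nonzero homogeneous invariant. After rescaling, $D=f^r$ with $r\ge1$, and then $n\beta=f^{r-1}df$.

\begin{lemma}\label{lem:fixed}
If $H\subset G$ is reductive and $\dim H>0$, then $\dim V^H\le\dim\lieg^H$.
\end{lemma}

\begin{proof}
The centralizer $C=Z_G(H)$ is reductive with Lie algebra $\lieg^H$. The map $\mu$ sends $W^H$ to $(\lieg^*)^H$, so $Y\cap W^H$ is the zero fiber of the moment map of the $C$-module $V^H$. Its dimension is at least $2\dim V^H-\dim C$. By Luna's criterion \cite[\S3]{Lun75}, a point of $W^H$ with closed $C$-orbit has closed $G$-orbit. So by \eqref{eq:star} the set $Y\cap W^H$ lies in the null cone of $C$. Lemma \ref{lem:isotropic} gives $2\dim V^H-\dim C\le\dim V^H$.
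\end{proof}

\begin{lemma}\label{lem:reduced}
We have $r=1$.
\end{lemma}

\begin{proof}
Suppose that $r\ge2$. We will produce an exceptional homomorphism. The form $\beta$ vanishes on $\Sigma$, so $\Sigma$ does not meet $V_{(0)}$. By $0$-modularity, $\Sigma\cap V_{(1)}$ is dense in $\Sigma$, and the part of $I'$ over it has dimension $\dim V$. A one-dimensional algebraic Lie algebra is spanned by a semisimple or a nilpotent element. By (T) and Lemma \ref{lem:incidence}(2), the semisimple elements account for a set of smaller dimension. There are finitely many nilpotent orbits, and $\dim I'\le\dim V$. So by Lemma \ref{lem:incidence}(3) there are a nilpotent $e\ne0$ and a vector $v$ with
\[
\epsilon(e)=0,\qquad\lieg_v=\C e .
\]

Choose a homomorphism $\SL_2\to G$ which sends the standard raising operator to $e$. Let $H$ be its image and $S\subset H$ the image of the diagonal torus. For an $\SL_2$-module $F$, let $F_j$ be the space of weight $j$ and let $F_{\ge j}=\bigoplus_{i\ge j}F_i$. Then
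\[
\rk(e|_F)=\dim F_{\ge1}+\dim F_{\ge2},
\]
and $F$ has $\dim F_1+\dim F_2$ nontrivial irreducible summands.

Since $ev=0$, we have $v=v_0+v_+$ with $v_0\in V^H$ and $v_+\in V_{\ge1}$. Consider the $H$-modules $P=\lieg_{v_0}$ and $Q=V/\lieg v_0$. Then $V-\lieg=Q-P$ as virtual modules, and $P\supset\lie h\simeq R_2$. Put $a_j=\dim P_{\ge j}$ and $b_j=\dim Q_{\ge j}$. The conditions $\epsilon(e)=0$ and $\delta(S)=2(b_1-a_1)-1\ge1$ read
\begin{equation}\label{eq:ab1}
a_1+a_2=b_1+b_2,\qquad b_1\ge a_1+1 .
\end{equation}
The map $A\mapsto Av$ sends $P_j\oplus\lieg_{\ge j+1}$ into $V_{\ge j+1}$, because $P$ annihilates $v_0$. Its kernel has dimension at most one. The source has dimension $a_j+\dim(\lieg/P)_{\ge j+1}$ and the target has dimension $b_{j+1}+\dim(\lieg/P)_{\ge j+1}$. Therefore
\begin{equation}\label{eq:ab2}
a_j\le b_{j+1}+1\quad\text{for all }j.
\end{equation}
From \eqref{eq:ab1} and \eqref{eq:ab2} we get $b_2+1\le a_2\le a_1\le b_2+1$. Hence $a_1=a_2=b_2+1$ and $b_1=b_2+2$. Now \eqref{eq:ab2} with $j=2$ gives $b_3=b_2$. Thus $\dim Q_1=2$ and $Q_2=0$, so $Q$ has exactly two nontrivial irreducible summands.

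Let $p\ge1$ be the number of nontrivial irreducible summands of $P$. The dimension of a module is the rank of $e$ plus the number of irreducible summands, and $e$ has the same rank on $P$ and $Q$. So
\[
1=\dim Q-\dim P=(2+\dim Q^H)-(p+\dim P^H).
\]
By Lemma \ref{lem:fixed} we obtain $p-1=\dim V^H-\dim\lieg^H\le0$. Hence $P\equiv R_2$. Then $e$ has rank two on $Q$, which forces $Q\equiv2R_1$. This contradicts (E).
\end{proof}

\begin{lemma}\label{lem:three}
Up to isogeny and duality of tensor factors, $(V,G)$ is one of
\[
(\Sym^3\C^2,\SL_2),\quad(\Sym^2\C^3\otimes\C^2,\SL_3\times\SL_2),\quad(\textstyle\bigwedge^2\C^5\otimes\C^4,\SL_5\times\SL_4).
\]
\end{lemma}

\begin{proof}
Since $D=f$ is reduced, Saito's criterion shows that $\Sigma$ is a linear free divisor, and that the linear vector fields tangent to it are spanned by $\lieg$ and the Euler field. Granger, Mond and Schulze \cite[Theorems 2.7 and 2.11]{GMS11} deduce from \cite{SK77} that, for $G$ semisimple, such a $V$ is irreducible and is obtained by castling transformations from one of the three listed modules or from the module $\C$ of the trivial group. Recall that a castling transformation replaces $(\C^\ell\otimes F,\SL_\ell\times G_1)$ by $(\C^{m-\ell}\otimes F^*,\SL_{m-\ell}\times G_1)$, where $m=\dim F>\ell\ge1$. The module $\C$ admits no such transformation, so it does not occur.

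The listed modules are reduced in the sense of \cite[\S2]{SK77}. Every other member of their castling classes has a castling transform of smaller dimension (loc.\ cit.). So if $V$ is not in the list, then $V=\C^\ell\otimes F$ as above with $m<2\ell$. The factor $\Sym^3\C^2$, $\Sym^2\C^3$ or $\bigwedge^2\C^5$ is not the standard module of a special linear group, nor its dual. Hence, up to duality, it survives every castling transformation and is a tensor factor of $F$. Its dimension is even, so $m\le2\ell-2$.

For the standard subgroup $\SL_2\subset\SL_\ell$ we have
\[
V-\lieg\equiv(m-2\ell+4)R_1-R_2 .
\]
If $m<2\ell-2$, its maximal torus violates (T). If $m=2\ell-2$, it violates (E).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
We first recall why $\Sigma$ consists of finitely many $G$-orbits. The modules of Lemma \ref{lem:three} are the pieces $\lie a_1$ of $\Z$-gradings of the simple Lie algebras $\lie a$ of types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$. Here $\lie a_0=\lieg\oplus\C h_0$, where $h_0$ acts on $\lie a_i$ by $2i$. So $G\times\C^*$ has finitely many orbits in $V$ \cite{Vin76}, and it is enough to see that $v\in\lieg v$ for $0\neq v\in\Sigma$.

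Take an $\lie{sl}_2$-triple $(v,h,v')$ with $h\in\lie a_0$ and $v'\in\lie a_{-1}$. Write $h=ah_0+B$ with $B\in\lieg$, so that $[B,v]=2(1-a)v$. If $a=1$, then $B$ is orthogonal for the Killing form to $h=[v,v']$ and to $h_0$, hence to itself. As $B=h-h_0$ is semisimple with integer eigenvalues, $B=0$. Then $[\lie a_0,v]=\lie a_1$, which is impossible for $v\in\Sigma$. Thus $a\ne1$ and $v\in\lieg v$.

For $j\ge1$ the set $V_{(j)}\subset\Sigma$ is now a finite union of orbits of dimension $\dim V-1-j$. So $V$ is $1$-modular and $Y$ is irreducible.

Fix $v\notin\Sigma$, put $\xi=df_v$, and let $L=\{(sv,t\xi)\mid s,t\in\C\}\subset Y$. The set $GL$ contains the part of $Y$ over $V\setminus\Sigma$, so it is dense. Hence restriction to $L$ embeds $\OO(X)$ in $\C[s,t]$. If $\zeta^n=1$, there is a $g\in G$ with $gv=\zeta v$, and then $g\xi=\zeta\inv\xi$. So the image lies in $\C[s^n,st,t^n]$. The invariant $f$, the pairing of $V$ with $V^*$, and the degree $n$ generator of $\OO(V^*)^G$ are all nonzero on $Y$. They therefore restrict to nonzero multiples of $s^n$, $st$ and $t^n$. Thus $\OO(X)\simeq\C[s^n,st,t^n]$, which is normal.
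\end{proof}

\section{Modules which are \texorpdfstring{$1$}{1}-modular}\label{sec:modular}

A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular $2$-form on a resolution. Such a variety is Gorenstein with rational singularities \cite[Proposition 1.3]{Bea00}. As in \cite{HSS20}, the cone $X$ is called \emph{graded Gorenstein} if it is Gorenstein and its canonical module has a generator of degree $\dim X$.

\begin{proposition}\label{prop:symplectic}
Suppose that {\rm(T)} holds, that $Y$ is irreducible and that $X$ is normal. Then $X$ has symplectic singularities and is graded Gorenstein.
\end{proposition}

\begin{proof}
The open stratum $X^\circ$ lies in $X^s$. Over it $\pi$ is a fiber bundle whose fibers are orbits, and $\omega$ descends to a symplectic form $\sigma$ on $X^\circ$. All strata have even dimension, so $X\setminus X^\circ$ has codimension at least two. Hence $\sigma$ extends to a symplectic form on the smooth locus of $X$.

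Let $\tilde X\to X$ be a resolution which is an isomorphism over $X^\circ$. The projection $Y\times_X\tilde X\to\tilde X$ is a good quotient, so it takes closed $G$-stable sets to closed sets. Hence the closure of $\pi\inv(X^\circ)$ in $Y\times_X\tilde X$ maps onto $\tilde X$. Let $\tilde Y$ be a resolution of this closure, and let $q\colon\tilde Y\to\tilde X$ be the resulting surjection. The form $q^*\sigma$ is regular, since it is the pull-back of $\omega$ under $\tilde Y\to W$.

Let $\Delta\subset\tilde X$ be a prime divisor. Some prime divisor $\Delta'\subset\tilde Y$ dominates it. Near a general point of $\Delta'$ there are analytic coordinates in which $\Delta'=\{t=0\}$ and $q(t,y,w)=(t^m,y)$. A pole of $\sigma$ of order $\ell\ge1$ along $\Delta$ would give a pole of $q^*\sigma$ of order at least $m\ell-(m-1)\ge1$. So $\sigma$ is regular on $\tilde X$. Finally, $\sigma^c$ generates the canonical module of $X$ and has degree $2c=\dim X$.
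\end{proof}

\begin{theorem}\label{thm:modular}
A module $V$ of a reductive group $G$ is $1$-modular if and only if {\rm(T)} and {\rm(E)} hold. In that case $X$ is normal, has symplectic singularities and is graded Gorenstein.
\end{theorem}

The plan of the proof, an induction over slices in which the two-dimensional quotients are treated separately, goes back to the proof of normality for quivers in \cite{CB03}.

\begin{proof}
Necessity is Lemma \ref{lem:incidence}(4). Assume (T) and (E). We show by induction on $\dim G$ that $Y$ is irreducible and $X$ is normal. Corollary \ref{cor:T} and Proposition \ref{prop:symplectic} then give all the assertions.

Both properties pass from $G^0$ to $G$, and they are obvious for the trivial group. So let $G\ne1$ be connected. It suffices to prove that $X$ is normal. Indeed, the cone $X$ is then irreducible. The fibers of $Y^s\to X^s$ are connected, so the smooth dense subset $Y^s$ of $Y$ is connected, and $Y$ is irreducible.

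Suppose first that $G$ is not semisimple. Let $G'$ be its derived group and let $Y'\supset Y$ be the zero fiber for $G'$. Conditions (T) and (E) hold for $G'$, which acts trivially on $\lieg/\lieg'$. By induction and Proposition \ref{prop:symplectic}, $\quot{Y'}{G'}$ has rational singularities. By Boutot's theorem \cite{Bou87}, so does its quotient $\quot{Y'}G$, which is therefore Cohen--Macaulay. The components of $\mu$ along the center of $\lieg$ are $G$-invariant. They form a regular sequence on $\OO(Y')$, because $Y$ is a complete intersection of codimension $\dim G$. Taking invariants is exact, so they form a regular sequence on $\OO(Y')^G$ with quotient $\OO(X)$. Thus $X$ is Cohen--Macaulay. By Corollary \ref{cor:T} it is smooth in codimension one, hence normal.

Now suppose that $G$ is semisimple. Splitting off $V^G$, we may assume that $V^G=0$. If $T$ is a maximal torus, then $c=\delta(T)+\dim V^T\ge1$. The case $c=1$ is Proposition \ref{prop:rankone}, so let $c\ge2$. A nonzero closed orbit in $Y$ has an isotropy group of dimension less than $\dim G$, and its slice inherits (T) and (E). By induction, $X$ is normal away from its vertex $\pi(0)$. By Lemma \ref{lem:isotropic}, $Y\cap\NN$ has codimension at least $c\ge2$ in the Cohen--Macaulay variety $Y$. Hence $\OO(Y)=\OO(Y\setminus\NN)$, and taking invariants gives $\OO(X)=\OO(X\setminus\{\pi(0)\})$. So $X$ has depth at least two at the vertex, and it is normal by Serre's criterion.
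\end{proof}

\section{Unitary modules}\label{sec:unitary}

Let $V$ be a unitary module of a compact Lie group $K$, and let $G=K_\C$. Let $\rho_V\colon V\to\liek^*$ be the quadratic moment map and let $\M=\rho_V\inv(0)$. The complexification of the real vector space $V$ is $V\oplus V^*$, and that of $\rho_V$ is a nonzero multiple of $\mu$. By the Kempf--Ness theorem, $V$ has FPIG if and only if some point of $\M$ has finite isotropy group in $K$. In that case such points are dense in $\M$. For all this see \cite[\S4]{HS13}. Put $d(V)=-\min_S\delta(S)\ge0$.

\begin{proposition}\label{prop:germs}
Let $\mathcal E$ be the ring of germs at $0$ of smooth functions of $(u,\lambda,v)\in\R^a\times\R^b\times V$. The Koszul complex over $\mathcal E$ of the components of $\lambda$ and $\rho_V(v)$ has nonzero homology in degree $i$ if and only if $0\le i\le d(V)$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the localization at $0$ of the ring of real polynomials in $(u,\lambda,v)$. The ring of analytic germs is faithfully flat over $\mathcal A$, and $\mathcal E$ is faithfully flat over the ring of analytic germs \cite[Ch.\ VI, 1.12]{Mal66}. So we may replace $\mathcal E$ by $\mathcal A$. For $N$ elements of the maximal ideal of a Noetherian local ring which generate an ideal of grade $g$, the Koszul homology is nonzero exactly in the degrees $0,\dots,N-g$ \cite[\S1.6]{BH}. Here $N=b+\dim G$. Since $Y$ is a cone, $g=b+\codim_WY$. By Theorem \ref{thm:dimension}, $N-g=d(V)$.
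\end{proof}

\begin{corollary}\label{cor:large}
The module $V$ is $1$-large if and only if {\rm(T)} and {\rm(E)} hold and some point of $\M$ has finite isotropy group. In that case the complexification of the symplectic quotient $\M/K$ has symplectic singularities and is graded Gorenstein.
\end{corollary}

\begin{proof}
For a $1$-large module the complexification of $\M/K$ is $X$, by \cite[Corollary 4.3]{HS13}; see \cite[\S2.2]{HSS20}. Now apply Theorem \ref{thm:modular}.
\end{proof}

If $K$ is semisimple, the condition on $\M$ follows from (T), since a locally free module of a semisimple group has FPIG \cite{Pop70}. It cannot be dropped in general, as the circle acting by scalars on $\C^2$ shows.

\section{Some examples}\label{sec:examples}

Note that the image $S$ of the diagonal torus under an exceptional homomorphism has $\delta(S)=1$. So (E) is automatic if no one-dimensional subtorus has $\delta(S)=1$.

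\begin{example}
Let $G=\SL_n$ and $V=p\,\C^n$. A diagonal subtorus which moves exactly $r\geq 2$ coordinates is conjugate to a subgroup of the diagonal torus $S_r$ of $\SL_r$, and its $\delta$ is at least
\[
\delta(S_r)=r(p-2n+r)+1 .
\]
So the Koszul homology of the action of $\SU_n$ ends in degree
\[
\max\{0,\ r(2n-p-r)-1\mid2\le r\le n\}.
\]
The complex is acyclic if and only if $p\ge2n-2$. For $p=2n-2$ condition (T) holds, but the standard $\SL_2$ is exceptional. For $p\ge2n-1$ every nontrivial subtorus has $\delta\ge3$. We recover the bound in \cite[Theorem 3.5(2)]{HS13}.
\end{example}

\begin{example}
An exceptional subgroup need not belong to a root. Let $G=\SL_2\times\SL_2$ act on $V=(\C^2\otimes\C^2)\oplus\C^2\oplus\C^2$, where each factor acts on one of the last two summands. The maximal torus has $\delta=2$. Of its one-dimensional subtori, the diagonal and antidiagonal have $\delta=1$ and the others have $\delta=3$. So (T) holds. For the diagonal $\SL_2$ we have $V\equiv R_2+2R_1$ and $\lieg\equiv2R_2$, so (E) fails.
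\end{example}

\begin{example}
The normality of $X$ in Theorem \ref{thm:modular} does not come from that of $Y$. Let $T$ be the diagonal torus of $\SL_3$, and let $G=\SL_2\times T$ act on $V=\C^2\otimes\C^3$. The weights are $\pm a+b_i$, where $b_1+b_2+b_3=0$. A nontrivial subtorus on which $a$ vanishes has $\delta\ge2$. On any other subtorus $S$ of the maximal torus, $t\le2$ weights vanish and $\dim S\le3-t$. Then $\delta(S)\ge(6-t)-2-(3-t)=1$. Every nontrivial homomorphism $\SL_2\to G$ has $V-\lieg\equiv3R_1-R_2$. The product of the three $2\times2$ minors is invariant, and where it is nonzero the isotropy groups are finite, so the orbits there are closed. Thus $V$ is $1$-large, and $\dim Y=7$.

Now consider the points $(u\otimes y,u'\otimes y')\in V\oplus V^*$ with $u'(u)=0$ and $\sum y_iy_i'=0$. They form a subset of $Y$ of dimension $6$, and each is annihilated by a nonzero nilpotent element of $\lie{sl}_2$. So $Y$ is singular in codimension one. Other irreducible nonnormal zero fibers appear in \cite{BLLT,Bul}.
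\end{example}

\section{Hamiltonian manifolds}\label{sec:manifolds}

\begin{theorem}\label{thm:main}
Let a compact Lie group $K$ act on a symplectic manifold $M$ with moment map $\rho$, and suppose that $Z=\rho\inv(0)$ is nonempty. Define $\delta(S,z)$ by \eqref{eq:deltaM}, and let $d=-\min\delta(S,z)$, the minimum being over all $z\in Z$ and all tori $S\subset K_z$, including the trivial one.
\begin{enumerate}
\item The homology of $\Kos(\rho,\Cinf(M))$ in degree $i$ is nonzero if and only if $0\le i\le d$.
\item The complex $\Kos(\rho,\Cinf(M))$ is a resolution of $\Cinf(Z)$ if and only if the following three conditions hold.
\begin{enumerate}
\item Each connected component of $Z$ contains a point with finite isotropy group.
\item $\delta(S,z)>0$ for all $z\in Z$ and all nontrivial tori $S\subset K_z$.
\item No homomorphism $\SU_2\to K_z$ with $z\in Z$ satisfies \eqref{eq:excM}.
\end{enumerate}
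\item If it is a resolution, then for every symplectic slice representation at a point of $Z$, the complexified symplectic quotient has symplectic singularities and is graded Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z\in Z$. Let $V$ be the symplectic slice representation at $z$, viewed as a unitary $K_z$-module, and write $\liek=\liek_z\oplus\lie m$ as $K_z$-modules. By the normal form of Guillemin, Sternberg and Marle (see \cite[Theorem 6.1]{HS13}), a neighborhood of $Kz$ is identified with a neighborhood of the zero section in $K\times^{K_z}(\lie m^*\times V)$. There $\rho[k,\lambda,v]=k\cdot(\lambda+\rho_V(v))$, where $k$ acts by the coadjoint action. In particular,
\[
T_zM\simeq2\,\lie m\oplus V\quad\text{as real $K_z$-modules.}
\]
It follows that $\delta(S,z)$ equals $\delta(S_\C)$ for the module $(V,(K_z)_\C)$. It also follows that $\SU_2\to K_z$ satisfies \eqref{eq:excM} if and only if its complexification is exceptional. Up to conjugacy, every subtorus of $(K_z)_\C$ and every homomorphism $\SL_2\to(K_z)_\C$ is such a complexification. Thus $d$ is the maximum of the numbers $d(V)$. Conditions (b) and (c) say that all the slices satisfy (T) and (E).

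In the coordinates $(u,\lambda,v)\mapsto[\exp u,\lambda,v]$, $u\in\lie m$, the components of $\rho$ differ from those of $(\lambda,\rho_V(v))$ by an invertible matrix of smooth functions. By Proposition \ref{prop:germs}, the Koszul complex of germs at $z$ has homology exactly in the degrees $0,\dots,d(V)$. At a point outside $Z$ it is exact. By partitions of unity, taking global sections of sheaves of $\Cinf$-modules is exact, and such a sheaf is zero if it has no nonzero global section. This proves (1).

Let $Z'$ be the set of points of $Z$ with finite isotropy group. Near $z$ we have $Z=K\times^{K_z}\M$, where $\M=\rho_V\inv(0)$ is a cone. By the facts recalled in \S\ref{sec:unitary}, the slice at $z$ has FPIG if and only if $z\in\overline{Z'}$, and then $Z'$ is dense in a neighborhood of $z$ in $Z$. So $\overline{Z'}$ is open and closed in $Z$. Hence all slices have FPIG if and only if (a) holds. By Corollary \ref{cor:large}, conditions (a)--(c) together say that all slices are $1$-large. By \cite[Theorem 7.1]{HS13}, this is equivalent to the Koszul complex being a resolution of $\Cinf(Z)$. This proves (2), and (3) follows from Corollary \ref{cor:large}.
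\end{proof}

\end{document}
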